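\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{proof}{\noindent{\em Proof.} }{\hfill$\square$\bigskip}

\begin{document}

\title{Sharp decay for scalar conservation laws with integrable data, beyond the Burgers flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Serre and Silvestre proved that the solutions of the multi-dimensional Burgers equation with integrable data are bounded at positive times. They left open the case of other fluxes, even monomial ones. We prove an $L^1$--$L^\infty$ estimate for general locally Lipschitz fluxes. Its constant depends only on the dimension, and the nonlinearity is measured by the volumes spanned by the chords of the graph of the flux. For every polynomial or monomial flux, it yields the optimal bound at every time, up to a constant factor.

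For these equations we also show that the flux is locally integrable up to the initial time, so that the semi-group solves the Cauchy problem in the integral sense. This was open even for the Burgers equation.
\end{abstract}

\paragraph{Notations.} We write $d=n+1$, and $x=(t,y)$ for a point of $\R\times\R^n$. Lebesgue norms are denoted $\|\cdot\|_p$, and $|E|$ is the Lebesgue measure of a set. We set $r\vee s=\max(r,s)$ and $s_+=s\vee0$. The letter $c_d$ stands for finite positive constants that depend on $d$ alone. The dependence of the constants $C$ is given in each statement. Both may change from line to line.

\section{Introduction}

This article deals with the Cauchy problem
\begin{equation}\label{eq:cl}
\partial_tu+{\rm div}_yf(u)=0\quad(t>0,\ y\in\R^n),\qquad u(0,\cdot)=u_0,
\end{equation}
where $f:\R\to\R^n$ is locally Lipschitz and $f(0)=0$. In terms of the curve
$$F(s)=(s,f(s))\in\R^d,$$
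the equation reads ${\rm div}_xF(u)=0$. As in \cite{Ser18}, we call $u$ an {\em entropy solution} if $F(u)\in L^1_{\rm loc}([0,\infty)\times\R^n)$ and
\begin{eqnarray}
\label{eq:weak}
\int_{t>0}F(u)\cdot\nabla_x\phi\,dx+\int_{\R^n}u_0\,\phi(0,y)\,dy&=&0,\\
\label{eq:entr}
\int_{t>0}{\rm sgn}(u-k)(F(u)-F(k))\cdot\nabla_x\phi\,dx+\int_{\R^n}|u_0-k|\,\phi(0,y)\,dy&\ge&0
\end{eqnarray}
for all $k\in\R$ and all non-negative $\phi\in{\cal D}(\R^d)$.

For bounded data, Kruzhkov \cite{Kru} constructed a unique bounded entropy solution $u(t)=S_tu_0$, continuous in time with values in $L^1_{\rm loc}$. The operators $S_t$ preserve the order, fix the constants and contract the $L^1$-distance. In particular $t\mapsto\|(u(t)-s)_+\|_1$ is non-increasing for each $s\in\R$.

Now let $u_0\in L^1+L^\infty(\R^n)$, a space that contains every $L^p(\R^n)$, and let $u_0^N$ be its truncation at the heights $\pm N$. By contraction, the solutions $u^N(t)=S_tu_0^N$ converge in the $L^1$-distance, uniformly in time. Their limit $u(t)=S_tu_0$ is the {\em abstract solution}, and the extended semi-group keeps the properties above. B\'enilan, Carrillo \& Wittbold \cite{BCW} gave a meaning to the equation for unbounded data through renormalization. Two questions remain. The first, raised by Crandall \cite{Cra}, is whether $f(u)$ is locally integrable and $u$ is an entropy solution. The second is whether the nonlinearity makes $u(t)$ bounded, and how large $\|u(t)\|_\infty$ can be.

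\bigskip

The sharp multi-dimensional results obtained so far \cite{Ser18,SS} rely on Compensated Integrability and on the symmetries of a particular flux. We use neither. Our tensor is not symmetric: its rows are $d$ truncations of the field $F(u)$. In suitable coordinates, it is the identity where $u$ is above one level and vanishes where $u$ is below another. Testing it against a Newtonian potential, we compare the measures of the two super-level sets. The resulting inequality has dimensional constants and involves no derivative of $f$, so it can be iterated between arbitrary levels.

\paragraph{Outline of the article.} Section \ref{s:res} reviews earlier work and states the results, first for polynomial fluxes, then for monomial and general ones. The estimate of level sets is proved in Section \ref{s:level}, and the general theorem in Section \ref{s:gen}. Section \ref{s:poly} evaluates the relevant volumes for polynomials and monomials.

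\section{Polynomial fluxes and beyond}\label{s:res}

For a smooth flux, genuine nonlinearity is expressed by the Wronskian
$$w(s)=\det(f''(s),\ldots,f^{(n+1)}(s)).$$
It is a non-zero constant for the multi-d Burgers flux $f(s)=(\frac{s^2}2,\ldots,\frac{s^d}d)$. Here is what is known about our two questions in several space dimensions.
\begin{itemize}
\item For the Burgers flux and $u_0\in L^1$, Serre \cite{Ser18} proved the decay of the $L^{d^2/n}$-norm. Serre \& Silvestre \cite{SS} improved this to
\begin{equation}\label{eq:SS}
\|u(t)\|_\infty^{p+nd/2}\le Ct^{-n}\|u_0\|_p^p,\qquad1\le p<\infty.
\end{equation}
Their De Giorgi iteration uses the fact that $u-\ell$ solves the same equation as $u$, in other coordinates. For other monomial fluxes they reach only finite exponents, under a restriction on $p$. They leave the $L^\infty$-bound open for monomial and general fluxes (\cite{SS}, Section 5).
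\item For {\em bounded} integrable data and a flux of finite type, Silvestre (\cite{Sil}, Theorem 1.5) obtained $\|u(t)\|_\infty\le C(t^{-n}\|u_0\|_1)^\gamma$ for all $\gamma$ strictly below an explicit $\gamma_0$, with $C$ depending on $\|u_0\|_\infty$. Golding \cite{Gol} extended the method to bounded perturbations of Lipschitz solutions.
\item For the Burgers flux, (\ref{eq:SS}) shows that the equation holds in the open half-space $t>0$. If $n\ge2$ and $p=1$, the resulting bound of $\int|u(t)|^ddy$ is not integrable at $t=0$. Serre (\cite{Ser20}, Remark 2.1) pointed out that the validity of (\ref{eq:weak}) is therefore undecided.
\end{itemize}

Our first theorem answers both questions for all polynomial fluxes.

\begin{thm}[Polynomial fluxes.]\label{th:poly}
Let $f$ be a polynomial map of degree at most $D$, and set
$$\Lambda(a)=a^{nd/2}\max_{|s|\le a}|w(s)|.$$
Let $1\le p<\infty$, $u_0\in L^p(\R^n)$ and $u(t)=S_tu_0$. The constants $C$ below depend only on $d,D,p$, and not on the coefficients of $f$.
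\begin{enumerate}
\item One has $f(u)\in L^1_{\rm loc}([0,\infty)\times\R^n)$, and $u$ is an entropy solution.
\item If $w\not\equiv0$, then $u(t)$ is bounded for every $t>0$, and
\begin{equation}\label{eq:dec}
\|u(t)\|_\infty^p\,\Lambda(\|u(t)\|_\infty)\le Ct^{-n}\|u_0\|_p^p.
\end{equation}
\item This is optimal. If $w\not\equiv0$, then for all $t,b>0$ there is a $v_0\in L^1\cap L^\infty$ such that
$$\|S_tv_0\|_\infty\ge b,\qquad t^{-n}\|v_0\|_p^p\le Cb^p\Lambda(b).$$
If $w\equiv0$, there is a $v_0\in L^1\cap L^p$ such that $S_tv_0$ is unbounded for every $t$.
\item If $p>1$, then
\begin{equation}\label{eq:Str}
\int_0^\infty\!\int_{\R^n}|u|^{\frac{pd}n}\Lambda(|u|)^{\frac1n}dy\,dt\le C\|u_0\|_p^{\frac{pd}n}.
\end{equation}
If $p=1$, then $a^{\frac dn}\Lambda(a)^{\frac1n}|\{(t,y):|u|>a\}|\le C\|u_0\|_1^{\frac dn}$ for all $a>0$.
\end{enumerate}
\end{thm}

\paragraph{Comments.}
\begin{itemize}
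\item For the Burgers flux, (\ref{eq:dec}) is (\ref{eq:SS}). In general the optimal bound is not a single power, and $w$ may have zeros. For instance, if $f(s)=(\frac{s^2}2,\frac{s^3}3+\frac{s^7}7)$, then $w=2+30s^4$. The supremum of $\|u(t)\|_\infty$ over the data with $\|u_0\|_1\le m$ is then comparable to
$$\min\left\{(m/t^2)^{1/4},\,(m/t^2)^{1/8}\right\}.$$
\item When $w\not\equiv0$, $u$ is a Kruzhkov solution after any positive time. It thus satisfies the inequalities for all convex entropies in $t>0$. The decay of $\|u(t)\|_q$ for $p<q<\infty$ follows by H\"older's inequality.
\item The first item settles the point raised in \cite{Ser20}. For the Burgers flux with $n\ge2$, we find that $|u|^q\in L^1_{\rm loc}([0,\infty)\times\R^n)$ for all integrable data {\em if and only if} $q\le d$; see Section \ref{ss:low}. The local integrability of $u^{d+1}$ stated in \cite{Ser18} must therefore be understood away from $t=0$.
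\item For the Burgers flux and $p=\frac{d+1}2$, (\ref{eq:Str}) becomes
$$\left(\int_0^\infty\!\int_{\R^n}|u|^{\frac{d^2}{d-1}}dy\,dt\right)^{\frac{d-1}d}\le c_d\int_{\R^n}|u_0|^{\frac{d+1}2}dy.$$
By Cauchy--Schwarz, this implies the Strichartz-like inequality of \cite{Ser18}, whose right-hand side is $c_d(\int|u_0|^d)^{1/2}(\int|u_0|)^{1/2}$.
\end{itemize}

\subsection{Monomial fluxes}

\begin{thm}\label{th:mon}
Let $1<k_1<\cdots<k_n$ be real numbers, $K=\sum_j(k_j-1)$ and $1\le p<\infty$.
\begin{enumerate}
\item Suppose that each $f_j(s)$ is either $|s|^{k_j}/k_j$ or ${\rm sgn}(s)|s|^{k_j}/k_j$. Then the conclusions of Theorem \ref{th:poly} (case $w\not\equiv0$) hold with $\Lambda(a)=a^K$ and $C=C(p,k_1,\ldots,k_n)$. In particular
\begin{equation}\label{eq:mon}
\|u(t)\|_\infty\le C\left(t^{-n}\|u_0\|_p^p\right)^{\frac1{p+K}}.
\end{equation}
\item Suppose that the $k_j$ are integers, $f$ is $C^\infty$, and $f_j(s)\sim s^{k_j}/k_j$ as $s\to0$. Then (\ref{eq:mon}) holds for $u_0\in L^p\cap L^\infty$, with $C$ depending on $f$, $p$ and an upper bound of $\|u_0\|_\infty$.
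\end{enumerate}
\end{thm}

The first part supplies the $L^\infty$-estimate missing in \cite{SS}, and removes the restriction $p\ge n(k_n-1)-2K$ made there. A smooth flux of finite type takes the form of the second part after a linear change of coordinates, and then $\frac1{1+K}\ge\gamma_0$. Hence the endpoint exponent of \cite{Sil} is attained for smooth fluxes, under an assumption at $s=0$ only.

\subsection{General fluxes}

Both theorems derive from one statement about the geometry of $F$. For a compact interval $I$, define the symmetric convex set
$${\cal C}(I)={\rm conv}\{F(s)-F(r)\,:\,r,s\in I\}\subset\R^d,\qquad V(I)=|{\cal C}(I)|.$$
The volume $V(I)$ vanishes exactly when $F(I)$ lies in an affine hyperplane. We also need a variant that takes small subintervals into account. Fix $\lambda=1+\frac1{5d^2}$ and set
\begin{equation}\label{eq:W}
W(I)=\sup_{(\ell_k)}\ \inf_{k\in\Z}\ \lambda^{|k|}\,V([\ell_k,\ell_{k+1}]),
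\end{equation}
where $(\ell_k)_{k\in\Z}$ runs over the increasing sequences whose two limits are interior to $I$. Both $V$ and $W$ are non-decreasing under inclusion, and $W\le V$. In the other direction, for $v,\gamma>0$,
\begin{equation}\label{eq:VW}
\Big(V(J)\ge v\,(|J|/|I|)^\gamma\ \hbox{ for all intervals }J\subset I\Big)\quad\Longrightarrow\quad W(I)\ge\frac v{C(d,\gamma)}\,.
\end{equation}
Indeed one may take $\ell_{k+1}-\ell_k=\frac{|I|}{4(1+k^2)}$, since $\sum_{k\in\Z}(1+k^2)^{-1}<4$.

\begin{thm}[General fluxes.]\label{th:gen}
Let $f$ be locally Lipschitz, $u_0\in L^1+L^\infty(\R^n)$ and $u(t)=S_tu_0$. In the first two items, $a<b$ are real numbers such that $W([a,b])>0$ and $m:=\|(u_0-a)_+\|_1<\infty$.
\begin{enumerate}
\item The super-level sets in $(0,\infty)\times\R^n$ satisfy
\begin{equation}\label{eq:level}
|\{(t,y)\,:\,u>b\}|\le c_d\left(\frac{m^d}{W([a,b])}\right)^{\frac1n}.
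\end{equation}
\item Suppose $u_0\le B$, where $b<B\le+\infty$. Then $u(t)\le2b-a$ as soon as
\begin{equation}\label{eq:time}
t\ge c_d\,m^{\frac1n}\int_b^B\frac{ds}{W([a,s])^{1/n}}\,.
\end{equation}
\item Suppose that for each sign $\pm$, there is a basis of $\R^n$ whose vectors $\xi$ satisfy
\begin{equation}\label{eq:side}
\liminf_{s\to\pm\infty}\frac{\xi\cdot f(s)}{|s|}>-\infty.
\end{equation}
Then $f(u)\in L^1_{\rm loc}([0,\infty)\times\R^n)$ and $u$ is an entropy solution.
\item For all $b,t,\epsilon>0$, there is a convex body $Q$ such that $v_0=2b{\bf1}_Q$ satisfies
\begin{equation}\label{eq:low}
\|S_tv_0\|_\infty\ge b,\qquad\|v_0\|_1\le c_d\,(t/b)^n\,V([0,2b])+\epsilon.
\end{equation}
\end{enumerate}
\end{thm}

The function $-u$ solves (\ref{eq:cl}) for the flux $-f(-s)$, whose quantities $V$ and $W$ on $I$ are those of $f$ on $-I$. Bounds from below follow by this symmetry.

\paragraph{Remarks.} The theorem locates the threshold for smoothing at the growth $s^n$. If $W([0,s])\ge s^\sigma$ for large $s$, with $\sigma>n$, then $u(t)$ is bounded above for all $t>0$ and $u_0\in L^1$. If instead $\liminf_{s\to\infty}s^{-n}V([0,s])=0$, some integrable datum yields a solution that never becomes bounded (Section \ref{ss:low}). This happens for $f(s)=(\cos s-1,\sin s)$, although $w\equiv1$. Genuine nonlinearity alone is therefore not sufficient.

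We do not decide the borderline growth $s^n$. Nor do we know whether $W$ can always be replaced by $V$. For a piecewise affine flux one has $W=0$, and the first two items are void.

\section{Proof of Estimate (\protect\ref{eq:level})}\label{s:level}

It is enough to prove the first two items of Theorem \ref{th:gen} for bounded data. Indeed, for large $N$ we have $(u_0^N-a)_+\le(u_0-a)_+$ and $u_0^N\le B$, and both conclusions pass to the limit, the first one by Fatou's lemma. We thus assume $u_0\in L^\infty$ until the end of Section \ref{ss:dec}, and discard the trivial case $m=0$. We set
$$\theta=\left(1+\frac1{4d^2}\right)^{-1},\qquad\hbox{so that}\quad\lambda\theta<1.$$

We begin with an isoperimetric inequality that tolerates a transition layer. The underlying principle is that the divergence is elliptic on tensors close to a multiple of the identity. It is familiar from Allard's constancy lemma \cite{All} and from De Philippis \& Rindler \cite{DR}; see \cite{ADHRS,BW} for quantitative forms.

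\begin{lemma}\label{l:iso}
Let $E'\subset E\subset\R^d$ have finite measure. Let $T$ be a measurable field of $d\times d$ matrices with entries in $[-1,1]$, such that $T=I_d$ on $E'$ and $T=0$ outside $E$. Assume that the divergence of each row is a measure of total variation at most $\delta$. Then
$$|E'|\le\max\left\{\theta|E|,\ c_d\,\delta^{d/n}\right\}.$$
\end{lemma}

\begin{proof}
Let $g\in{\cal D}(\R^d)$ with $0\le g\le1$, and let $\phi$ be its Newtonian potential, $\Delta\phi=g$. By Plancherel, $\|\nabla^2\phi\|_2=\|g\|_2$. Splitting the convolution with $|x|^{1-d}$ at the radius $\|g\|_1^{1/d}$ gives $\|\nabla\phi\|_\infty\le c_d\|g\|_1^{1/d}$. Since $T$ is integrable, a cut-off at infinity justifies an integration by parts, and
$$\int_{E'}g\,dx=\int_{\R^d}T:\nabla^2\phi\,dx-\int_{E\setminus E'}T:\nabla^2\phi\,dx\le c_d\delta\|g\|_1^{1/d}+d\,|E\setminus E'|^{1/2}\|g\|_2.$$
Letting $g\to{\bf1}_{E'}$ in $L^1$, hence in $L^2$, we find
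$$|E'|\le c_d\delta|E'|^{1/d}+d\,|E\setminus E'|^{1/2}|E'|^{1/2}.$$
One of the two terms on the right is at least $\frac12|E'|$. If it is the first, then $|E'|\le c_d\delta^{d/n}$. Otherwise $|E'|\le4d^2(|E|-|E'|)$, which is $|E'|\le\theta|E|$.
\end{proof}

The last step is Widman's hole-filling \cite{Wid}. We now fix $\tau>0$ and define, for $s>a$ and $0\le t_0<\tau$,
$$M(t_0,s)=\|(u(t_0)-s)_+\|_1,\qquad\mu(t_0,s)=|\{(t,y)\,:\,t_0<t<\tau,\ u>s\}|.$$
Both are non-increasing in each argument, and
\begin{equation}\label{eq:cheb}
M(t_0,s)\le m,\qquad\mu(t_0,s)\le\frac{\tau m}{s-a}\,.
\end{equation}
The next lemma uses truncations of $F(u)$ between two levels, which also underlie Panov's compactness theory for continuous fluxes \cite{Pan}.

\begin{lemma}\label{l:step}
If $a<r<s$ and $V([r,s])>0$, then
\begin{equation}\label{eq:step}
\mu(t_0,s)\le\max\left\{\theta\,\mu(t_0,r),\ c_d\left(\frac{M(t_0,r)^d}{V([r,s])}\right)^{\frac1n}\right\}.
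\end{equation}
\end{lemma}

\begin{proof}
For $k\ge r$, consider the vector field on $\R^d$
$$Y_k=(F(u\vee k)-F(k))\,{\bf1}_{t_0<t<\tau}.$$
It is integrable, because $F$ is locally Lipschitz and $u$ is bounded. The half-sum of the equation and of the entropy inequality gives
\begin{equation}\label{eq:Y}
{\rm div}_xY_k\le\delta_{t=t_0}\otimes(u(t_0)-k)_+\qquad\hbox{in }{\cal D}'(\R^d),
\end{equation}
where we dropped the non-positive contribution of $t=\tau$. The difference of the two sides is a non-negative measure. Testing with cut-off functions that increase to $1$, and using $Y_k\in L^1$, we see that its mass is $M(t_0,k)$. The total variation of ${\rm div}_xY_k$ is thus at most $2M(t_0,r)$.

Choose $d$ chords $e_i=F(s_i)-F(r_i)$, with $r\le r_i\le s_i\le s$, so that the matrix $P$ with columns $e_1,\ldots,e_d$ maximizes $|\det P|$. This maximum is positive since $V([r,s])>0$. By Cramer's rule and maximality, every chord of $F([r,s])$ has coordinates in $[-1,1]$ in the basis $(e_i)$. Therefore
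\begin{equation}\label{eq:P}
{\cal C}([r,s])\subset P[-1,1]^d,\qquad V([r,s])\le2^d|\det P|.
\end{equation}

Set $Z_i=Y_{r_i}-Y_{s_i}$. In the slab $t_0<t<\tau$,
$$Z_i=\left\{\begin{array}{ll}0&\hbox{if }u\le r_i,\\F(u)-F(r_i)&\hbox{if }r_i<u<s_i,\\e_i&\hbox{if }u\ge s_i.\end{array}\right.$$
Let $T(z)$ be the matrix whose $i$th row is $P^{-1}Z_i(Pz)$. Let $E$ and $E'$ be the images under $P^{-1}$ of the parts of the slab where $u>r$ and $u>s$, respectively. Then $T=I_d$ on $E'$ and $T=0$ outside $E$. The entries of $T$ lie in $[-1,1]$ by (\ref{eq:P}). By a change of variables, the divergence of each row has total variation at most $\delta=4M(t_0,r)/|\det P|$.

We apply Lemma \ref{l:iso} and multiply by $|\det P|$. Since $|\det P|\,\delta^{d/n}=c_d(M(t_0,r)^d/|\det P|)^{1/n}$, the result follows from (\ref{eq:P}).
\end{proof}

We can now prove (\ref{eq:level}). Put $\omega=\frac12W([a,b])$ and choose a sequence as in (\ref{eq:W}) such that
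\begin{equation}\label{eq:seq}
V([\ell_k,\ell_{k+1}])\ge\lambda^{-|k|}\omega,\qquad k\in\Z.
\end{equation}
We use (\ref{eq:step}) with $t_0=0$ on $[\ell_{-1},\ell_0]$, then on $[\ell_{-2},\ell_{-1}]$, and so on. After $j$ steps,
$$\mu(0,\ell_0)\le\max\left\{\theta^j\mu(0,\ell_{-j}),\ c_d\left(\frac{m^d}\omega\right)^{\frac1n}\max_{1\le i\le j}\theta^{i-1}\lambda^{i/n}\right\}.$$
The inner maximum is at most $\theta^{-1}$. Because $\inf_k\ell_k>a$, (\ref{eq:cheb}) shows that $\theta^j\mu(0,\ell_{-j})\to0$. Hence
\begin{equation}\label{eq:mu0}
\mu(0,\ell_0)\le c_d\left(\frac{m^d}\omega\right)^{\frac1n}.
\end{equation}
Since $\ell_0<b$ and $\tau$ is arbitrary, this proves (\ref{eq:level}).

\section{Proof of Theorem \protect\ref{th:gen}}\label{s:gen}

\subsection{The bound in $L^\infty$}\label{ss:dec}

The upper half of the sequence $(\ell_k)$ serves for an iteration in the manner of De Giorgi, a technique brought to conservation laws by Silvestre \cite{Sil}.

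\begin{lemma}\label{l:desc}
Suppose $u_0\le a+H$ with $0<H<\infty$. Then $u(\tau)\le b$ whenever
$$\tau\ge c_dH\left(\frac m{W([a,b])}\right)^{\frac1n}.$$
\end{lemma}

\begin{proof}
We keep the sequence (\ref{eq:seq}). For $k\ge0$, let $t_k=\frac{k\tau}{2(k+1)}$ and $\mu_k=\mu(t_k,\ell_k)$. Since $M$ is non-increasing in time and $u-\ell_k\le H$,
$$M(t_{k+1},\ell_k)\le\frac1{t_{k+1}-t_k}\int_{t_k}^{t_{k+1}}M(t,\ell_k)\,dt\le\frac{2(k+2)^2H}\tau\,\mu_k.$$
Apply (\ref{eq:step}) to the interval $[\ell_k,\ell_{k+1}]$, with initial time $t_{k+1}$. As $\frac dn=1+\frac1n$, we obtain
\begin{equation}\label{eq:rec}
\mu_{k+1}\le\mu_k\max\left\{\theta,\ \left(c_d(k+2)^{2d}\lambda^k\,\frac{H^d\mu_k}{\tau^d\omega}\right)^{\frac1n}\right\}.
\end{equation}
On the other hand, (\ref{eq:mu0}) says that
$$\frac{H^d\mu_0}{\tau^d\omega}\le c_d\,\eta^d,\qquad\eta:=\frac H\tau\left(\frac m\omega\right)^{\frac1n}.$$
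Suppose $\mu_k\le\theta^k\mu_0$. The sequence $(k+2)^{2d}(\lambda\theta)^k$ is bounded by a dimensional constant, so the second term of the maximum in (\ref{eq:rec}) is at most $c_d\eta^{d/n}$. This is less than $\theta$ if the constant in the statement is large enough, and then $\mu_{k+1}\le\theta^{k+1}\mu_0$.

By induction $\mu_k\to0$. Since $t_k<\tau/2$ and $\ell_k<b$, we get $\mu(\tau/2,b)=0$, and therefore $M(\tau,b)=0$.
\end{proof}

Now set $b_j=a+2^j(b-a)$, so that $b_0=b$ and $b_1=2b-a$. If $u_0\le b_1$, the maximum principle suffices. Otherwise, let $J\ge1$ be such that $b_J<{\rm ess\,sup}\,u_0\le b_{J+1}$; in particular $b_J<B$.

Suppose that $u\le b_{j+1}$ at some time, with $1\le j\le J$. The mass above the level $a$ is still at most $m$. Lemma \ref{l:desc}, applied from that time with the interval $[a,b_j]$, gives $u\le b_j$ after a further delay
$$c_d\,2^{j+1}(b-a)\left(\frac m{W([a,b_j])}\right)^{\frac1n}\le4c_d\,m^{\frac1n}\int_{b_{j-1}}^{b_j}\frac{ds}{W([a,s])^{1/n}}\,.$$
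Adding the delays for $j=J,\ldots,1$ proves the second item of Theorem \ref{th:gen}.

\subsection{The flux is integrable up to the initial time}

Here $u_0\in L^1+L^\infty$. We use a bounded monotone weight, as in Kato's local smoothing \cite{Kat} and in the moment lemmas of kinetic theory (see \cite{LPT}). Applied above well-chosen levels, it yields equi-integrability.

Let $\xi$ satisfy (\ref{eq:side}) at $+\infty$. Choose $c\in\R$ so that
$$h(s):=(c,\xi)\cdot F(s)=cs+\xi\cdot f(s)$$
tends to $+\infty$ with $s$. There are arbitrarily large $k>0$ such that $h\ge h(k)$ on $[k,\infty)$: take a minimum point of $h$ on $[k',\infty)$, with $k'$ large. Fix such a $k$, large enough that $(u_0-k)_+\in L^1$.

Let $\psi(z)=(1+e^z)^{-1}$. We test (\ref{eq:Y}), written for $u^N$ and $t_0=0$, against $\psi(ct+\xi\cdot y)$. This is legitimate because $Y_k$ is integrable, and it gives for every $\tau>0$
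\begin{equation}\label{eq:Kato}
\int_0^\tau\!\int_{\R^n}\left(h(u^N\vee k)-h(k)\right)|\psi'(ct+\xi\cdot y)|\,dy\,dt\le\|(u_0-k)_+\|_1.
\end{equation}
The integrand is non-negative, and
$$|h(u^N_+)|\le\max_{[0,k]}|h|+\left(h(u^N\vee k)-h(k)\right).$$
Let $G\subset[0,\infty)\times\R^n$ be compact. The weight in (\ref{eq:Kato}) has a positive minimum on $G$. For every measurable $E\subset G$, we thus have
$$\int_E|h(u_+^N)|\,dx\le|E|\max_{[0,k]}|h|+C\|(u_0-k)_+\|_1,$$
with $C$ independent of $N$, $k$ and $E$. The last term tends to zero as $k\to\infty$. The sequence $h(u^N_+)$ is therefore equi-integrable on $G$. So is $u^N_+$, which converges in $L^1(G)$, and hence so is $\xi\cdot f(u^N_+)$.

Letting $\xi$ run over a basis, we find that $f(u_+^N)$ is equi-integrable on $G$. By symmetry, the same is true of $f(\min(u^N,0))$, and thus of their sum $f(u^N)$. Since $u^N\to u$ in $L^1(G)$, Vitali's theorem shows that $F(u^N)$ and the Kruzhkov fluxes of $u^N$ converge in $L^1(G)$ to those of $u$. Passing to the limit in (\ref{eq:weak}) and (\ref{eq:entr}) proves the third item.

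\subsection{Lower bounds}\label{ss:low}

Let $Q\subset\R^n$ be a symmetric convex body, $\|\cdot\|_Q$ the norm whose unit ball is $Q$, and $\phi(y)=(1-\|y\|_Q)_+$. One has $\int\phi\,dy=|Q|/d$.

\begin{lemma}\label{l:box}
Let $b,L>0$ and $z\in\R^n$ be such that $f(s)-sz\in LQ$ for $0\le s\le2b$. Then $v(t)=S_t(2b{\bf1}_Q)$ satisfies
$$\int_{\R^n}v(t,y)\,\phi(y-tz)\,dy\ge b\int_{\R^n}\phi\,dy,\qquad0\le t\le\frac b{dL}\,.$$
\end{lemma}

\begin{proof}
The left-hand side equals $2b\int\phi$ at $t=0$. Its derivative is $\int(f(v)-vz)\cdot\nabla\phi(y-tz)\,dy$. Since $0\le v\le2b$, this is at most $L|Q|=dL\int\phi$ in absolute value.
\end{proof}

Write ${\cal C}={\cal C}([0,2b])$ and $\Omega=\{y:(0,y)\in{\cal C}\}$, and take $z=f(2b)/(2b)$. For $0\le s\le2b$,
$$(0,f(s)-sz)=F(s)-\frac s{2b}F(2b)\in2\,{\cal C},$$
that is $f(s)-sz\in2\Omega$. Moreover $\cal C$ contains the two cones with base $\{0\}\times\Omega$ and vertices $\pm F(2b)$, whence $4b|\Omega|\le d\,V([0,2b])$.

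Let $\Omega'\supset\Omega$ be a symmetric convex body whose volume is as close to $|\Omega|$ as we wish. Lemma \ref{l:box} applies with $Q=\frac{2dt}b\Omega'$ and $L=\frac b{dt}$, and yields $\|v(t)\|_\infty\ge b$. The initial mass is $2b(2dt/b)^n|\Omega'|$. This is (\ref{eq:low}), and the proof of Theorem \ref{th:gen} is complete.

\paragraph{Solutions that stay unbounded.} Suppose $\liminf_{s\to\infty}s^{-n}V([0,s])=0$. By (\ref{eq:low}) there are data $v_0^j\ge0$ with $\|v_0^j\|_1\le2^{-j}$ and $\|S_jv_0^j\|_\infty\ge j$. Let $v_0=\sum_jv_0^j\in L^1$. The comparison and maximum principles give $\|S_tv_0\|_\infty\ge j$ for all $j\ge t$, so $S_tv_0$ is unbounded. If $V\equiv0$, we may also require $\|v_0^j\|_p\le2^{-j}$, and then $v_0\in L^1\cap L^p$.

\paragraph{The exponent $d$ is optimal for the Burgers flux.} Let $n\ge2$ and $q>d$. For $j\ge1$, take
$$b=2^j,\qquad Q=\left[-\frac1{j^2b},\frac1{j^2b}\right]\times[-1,1]^{n-1},\qquad z=0,\qquad L=j^2(2b)^d.$$
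The hypothesis of Lemma \ref{l:box} holds because $d\ge3$. With Jensen's inequality, the corresponding solution $v^j$ satisfies
$$\int_0^1\!\int_{[-1,1]^n}(v^j)^q\,dy\,dt\ge\frac b{dL}\,b^q\,\frac{|Q|}d=\frac{2^{j(q-d)}}{2d^2j^4}\longrightarrow+\infty.$$
The initial masses $2^dj^{-2}$ are summable. The sum of these data is integrable, and its solution dominates every $v^j$. Its $q$th power is not integrable on $(0,1)\times[-1,1]^n$.

\section{Proof of Theorems \protect\ref{th:poly} and \protect\ref{th:mon}}\label{s:poly}

We claim that polynomial and monomial fluxes satisfy, for all $a>0$,
\begin{equation}\label{eq:H}
W(\pm[a,2a])\ge C^{-1}a^d\Lambda(a),\qquad V([0,2a])\le Ca^d\Lambda(a),\qquad\Lambda(2a)\le C\Lambda(a).
\end{equation}
For a curve $G$ in $\R^d$, we write $V_G,W_G$ for the associated volumes and $w_G=\det(G',\ldots,G^{(d)})$. Note that $w_F=w$.

\subsection{Volumes for a polynomial flux}

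The quantities $V_G([0,1])$ and $\max_{[0,1]}|w_G|$ depend continuously on the polynomial curve $G$ of degree at most $D$, and only through $G'$. Both are multiplied by $|\det P|$ when $G$ is replaced by $PG$. Both vanish exactly when the components of $G'$ are linearly dependent; for the second one, this is the Wronskian criterion for polynomials.

If these components are independent, a suitable $P$ makes them orthonormal in $L^2(0,1)$, and such $d$-tuples of polynomials form a compact set. The two quantities are therefore comparable, with constants that depend only on $d$ and $D$. Taking $G(\sigma)=F(\min I+|I|\sigma)$, we obtain for every interval $I$
\begin{equation}\label{eq:Vw}
C^{-1}V(I)\le|I|^{\frac{d(d+1)}2}\max_I|w|\le CV(I).
\end{equation}

The polynomial $w$ has degree at most $nD$. Lagrange interpolation at equally spaced points of a subinterval $J\subset I$ gives
$$\max_I|w|\le C(|I|/|J|)^{nD}\max_J|w|.$$
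Since $\frac{d(d+1)}2=d+\frac{nd}2$, the last two inequalities of (\ref{eq:H}) follow. With $I=[-2a,2a]$ and $J\subset\pm[a,2a]$, we also find
$$V(J)\ge C^{-1}a^d\Lambda(a)\,(|J|/a)^{\frac{d(d+1)}2+nD}.$$
The first inequality of (\ref{eq:H}) now follows from (\ref{eq:VW}).

\subsection{Volumes for a monomial flux}

Let $F_a(\sigma)=(\sigma,a^{-k_1}f_1(a\sigma),\ldots,a^{-k_n}f_n(a\sigma))$. Then
\begin{equation}\label{eq:scal}
V(aI)=a^{d+K}V_{F_a}(I),\qquad W(aI)=a^{d+K}W_{F_a}(I).
\end{equation}
For a monomial flux $F_a=F$, and a Vandermonde determinant gives
$$|w(s)|=|s|^{K-nd/2}\prod_j(k_j-1)\prod_{i<j}(k_j-k_i)\ne0\qquad(s\ne0).$$
In the second part of Theorem \ref{th:mon}, $F_a$ tends to such a monomial curve in $C^{d+1}([-2,2])$ as $a\to0$. In both cases, on $\pm[1,2]$, the curves $G=F_a$ are bounded in $C^{d+1}$ and $|w_G|$ is bounded away from zero. This holds uniformly for all $a>0$ in the first case, and for $a\le a_0$ with some $a_0>0$ in the second.

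Let $[s,s+h]\subset\pm[1,2]$, and let $P$ have the columns $h^iG^{(i)}(s)$, $1\le i\le d$. Since $\|P^{-1}\|=O(h^{-d})$, Taylor's formula gives
$$P^{-1}\left(G(s+h\sigma)-G(s)\right)=\left(\sigma^i/i!\right)_{1\le i\le d}+O(h),\qquad0\le\sigma\le1.$$
The limit curve is not contained in a hyperplane, and the volume of a convex hull is continuous under uniform convergence. Hence $V_G([s,s+h])\ge C^{-1}h^{d(d+1)/2}$ for small $h$, and then for all $h\le1$ by monotonicity.

By (\ref{eq:VW}), $W_{F_a}(\pm[1,2])\ge C^{-1}$. With (\ref{eq:scal}), this proves (\ref{eq:H}) for monomial fluxes. For the smooth fluxes of the second part, it proves the first inequality of (\ref{eq:H}) when $a\le a_0$.

\subsection{Conclusion}

Each component of a polynomial or monomial flux has a constant sign near $+\infty$, and also near $-\infty$. Thus (\ref{eq:side}) holds for the canonical basis, up to signs, and $u$ is an entropy solution. If $f$ is a polynomial with $w\equiv0$, then $V\equiv0$ by (\ref{eq:Vw}); this case was treated in Section \ref{ss:low}, and the fourth item is trivial. From now on, $\Lambda$ is positive and non-decreasing.

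\paragraph{Decay.} Let $a>0$. We apply (\ref{eq:time}) with $b=2a$ and $B=+\infty$. We have $m\le a^{1-p}\|u_0\|_p^p$ and, for $s\ge2a$,
\begin{equation}\label{eq:Was}
W([a,s])\ge C^{-1}s^d\Lambda(a),
\end{equation}
because $[a,s]\supset[s/2,s]$. The integral in (\ref{eq:time}) is thus at most $C(a\Lambda(a))^{-1/n}$. Treating $-u$ likewise, we find
\begin{equation}\label{eq:impl}
t^na^p\Lambda(a)\ge C\|u_0\|_p^p\quad\Longrightarrow\quad\|u(t)\|_\infty\le3a.
\end{equation}
Large values of $a$ show that $u(t)$ is bounded. If $u(t)\ne0$, the premise must fail for $a=\frac14\|u(t)\|_\infty$. Since $\Lambda(4a)\le C\Lambda(a)$, this is (\ref{eq:dec}).

For the second part of Theorem \ref{th:mon}, take instead a finite $B\ge\max(\|u_0\|_\infty,4a_0)$. If $a\le a_0$ and $2a\le s\le B$, then $[a,s]$ contains $[s'/2,s']$ with $s'=\min(s,2a_0)\ge2a_0s/B$. So (\ref{eq:Was}) holds in this range, and (\ref{eq:impl}) holds for $a\le a_0$, with constants depending also on $B/a_0$. The choice $a=a_0\|u(t)\|_\infty/B$ gives (\ref{eq:mon}).

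\paragraph{Optimality.} By (\ref{eq:H}), the datum in (\ref{eq:low}) satisfies, for small $\epsilon$,
$$\|v_0\|_p^p=(2b)^{p-1}\|v_0\|_1\le Ct^nb^p\Lambda(b).$$

\paragraph{Space-time estimates.} Let $m(a)=\|(|u_0|-a)_+\|_1$. Estimate (\ref{eq:level}), applied to $\pm u$ with $b=2a$, gives
$$a^{\frac dn}\Lambda(a)^{\frac1n}\,|\{|u|>2a\}|\le C\,m(a)^{\frac dn}.$$
This contains the assertion for $p=1$. If $p>1$, we split the integral in (\ref{eq:Str}) over the sets $\{2a<|u|\le4a\}$, with $a\in2^\Z$. It is bounded by
$$C\sum_a\left(a^{p-1}m(a)\right)^{\frac dn}\le C\left(\sum_aa^{p-1}m(a)\right)^{\frac dn}\le C\left(\int_{\R^n}|u_0|\sum_{a<|u_0|}a^{p-1}\,dy\right)^{\frac dn}\le C\|u_0\|_p^{\frac{pd}n}.$$
This completes the proofs of Theorems \ref{th:poly} and \ref{th:mon}.

\end{document}
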